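\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\les}{\leqslant^\ast}
\newcommand{\eqs}{\approx^\ast}
\newcommand{\rstr}{{\upharpoonright}}

\title{Short Proofs of Two Theorems on Surjective Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two sets have the same surjective cardinal if each is the image of the other under a partial function.
Jin and Shen proved that, under $\mathsf{AC}_\omega$, surjective cardinals satisfy Tarski's postulates
for a cardinal algebra with refinement weakened to finite refinement, and that $\mathsf{ZF}+\mathsf{DC}_\kappa$
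does not prove the full refinement postulate for them, whatever the aleph $\kappa$.
We give short proofs of both theorems. The first is reduced to two elementary arguments about the orbits
of a partial function. The second is proved directly with Cohen reals, without atoms or a transfer theorem,
and the counterexample is a set of reals.
\end{abstract}

\maketitle

\section{Introduction and definitions}

Tarski~\cite{Tarski1949} isolated the laws of cardinal addition that need little or no choice in the notion of a
\emph{cardinal algebra}. This is a system with a binary operation $+$ and an operation $\sum$ on $\omega$-sequences,
both everywhere defined (postulates I and II), which obeys the following rules.
\begin{description}
  \item[III] $\sum_n a_n=a_0+\sum_n a_{n+1}$.
  \item[IV] $\sum_n(a_n+b_n)=\sum_n a_n+\sum_n b_n$.
  \item[V] The operation $+$ has a two-sided neutral element.
  \item[VI (Refinement)] Every equation $a+b=\sum_n c_n$ admits decompositions $c_n=a_n+b_n$
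  with $a=\sum_n a_n$ and $b=\sum_n b_n$.
  \item[VII (Remainder)] Whenever $a_n=a_{n+1}+b_n$ for every $n$, a single element $c$ satisfies
  $a_m=c+\sum_{n\geqslant m}b_n$ for every $m$.
\end{description}
Bhaskara Rao and Shortt~\cite{Rao1992} and Wehrung~\cite{Wehrung1992} studied the systems obtained by weakening VI as follows.
\begin{description}
  \item[VI' (Finite refinement)] Every equation $a_1+a_2=b_1+b_2$ admits elements $c_{ij}$ ($i,j\in\{1,2\}$)
  with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.
\end{description}
Following Jin and Shen~\cite{JS}, we call a system satisfying I--V, VI' and VII a \emph{surjective cardinal algebra}.

For sets $A$ and $B$, let $A\les B$ mean that some partial function maps $B$ onto $A$,
and let $A\eqs B$ mean that $A\les B$ and $B\les A$. The $\eqs$-classes, cut down to sets by Scott's trick,
are the \emph{surjective cardinals}. We write $A+B$ and $\sum_n A_n$ for disjoint sums,
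$mA$ for the sum of $m$ copies of $A$, and $A\sqcup B$ for the union of two disjoint sets.
Disjoint sums induce $+$ on surjective cardinals and, under the countable axiom of choice $\mathsf{AC}_\omega$, also $\sum$.
For an aleph $\kappa$, the principle $\mathsf{DC}_\kappa$ says that if a relation $R$ relates every sequence in a set $S$
of length less than $\kappa$ to some element of $S$, then some $f:\kappa\to S$ satisfies
$(f\rstr\alpha)\mathrel{R}f(\alpha)$ for all $\alpha<\kappa$. It implies $\mathsf{AC}_\omega$.

Truss~\cite{Truss1984} proved that surjective cardinals satisfy VI', an approximate cancellation law,
a weak form of VII, and the cancellation law ``$mA\eqs mB$ implies $A\eqs B$'' for $0<m<\omega$.
He asked whether they form a cardinal algebra. Jin and Shen settled the matter with two theorems:
under $\mathsf{AC}_\omega$ they form a surjective cardinal algebra \cite[Theorem~2.11]{JS},
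but it is consistent with $\mathsf{ZF}+\mathsf{DC}_\kappa$ that VI fails \cite[Theorem~3.5]{JS}.
The purpose of this note is to prove these two theorems more simply.

The proof of the first theorem in~\cite{JS} rests on a decomposition lemma of Truss
(\cite[Lemma~2.5]{JS}, where it is credited to \cite[Lemma~2.3]{Truss1984}). That lemma is proved there
by forming two greatest fixed points, pruning the given surjections twice, and assembling new surjections by cases.
We avoid this construction by proving approximate cancellation \emph{first}, which only requires removing the forward orbit of a set.
A symmetric substitute for Truss's lemma (Lemma~\ref{cover}) then follows by rearranging four pieces,
and VI' and VII follow from it in a few lines each. Lemma~\ref{countable} and Corollary~\ref{split}
are Lemmas~2.1 and~2.6 of~\cite{JS} with shorter proofs, and the decreasing sets used for VII come from \cite[Lemma~2.9]{JS}.

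The proof of the second theorem in~\cite{JS} builds a permutation model on a forest of atoms
and then applies a transfer theorem of Pincus~\cite{Pincus1977}. We keep the obstruction found there,
a set $X$ which maps onto $\kappa^+$ but not onto $X+\kappa^+$. We observe that any such set refutes VI,
so the forest is unnecessary, and that Cohen's original symmetry argument~\cite{Cohen1966} produces such a set of reals.
The only results we quote are the textbook facts on forcing and symmetric extensions.

Section~\ref{positive} contains the first theorem and, as an application, a complete proof of the cancellation law in $\mathsf{ZF}$.
Section~\ref{negative} contains the second theorem, and Section~\ref{remarks} some final comments.

\section{Surjective cardinals satisfy finite refinement and remainder}\label{positive}

We work in $\mathsf{ZF}$. As in~\cite{JS}, the lemmas of this section are explicit:
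each relation $\les$ in a hypothesis comes with a witnessing map (a sequence of relations with a sequence of maps),
and the proof defines the sets and maps of the conclusion from these data.
Hence the lemmas can be applied recursively without any choice.

\begin{definition}
A set $X$ \emph{absorbs} a set $P$ if $X+P\les X$, or equivalently $X+P\eqs X$.
\end{definition}

The relation $\les$ is transitive and is preserved by sums. We also use the following immediate facts.
\begin{enumerate}
  \item[(a)] If $A+B\les C$, then $C=A'\sqcup B'$ with $A\les A'$ and $B\les B'$. (Let $A'$ be the preimage of $A$.)
  \item[(b)] If $C\les A+B$, then $C=A'\sqcup B'$ with $A'\les A$ and $B'\les B$. (Let $A'$ be the image of $A$.)
  \item[(c)] If $X$ absorbs $P$, then every $Y\eqs X+Z$ absorbs every $Q\les P$.
\end{enumerate}

\begin{lemma}\label{countable}
If $X$ absorbs $P_n$ for every $n\in\omega$, then $X$ absorbs $\sum_n P_n$.
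\end{lemma}
\begin{proof}
Let $X_0=X$ and $T_0=\varnothing$. Given disjoint sets $X_n,T_n\subseteq X$ with $X\les X_n$, we have
\[
X+T_n+P_n\les X_n+T_n+P_n\les X+P_n\les X\les X_n.
\]
So (a) gives $X_n=X_{n+1}\sqcup T_{n+1}$ with $X\les X_{n+1}$ and $T_n+P_n\les T_{n+1}$.
The sets $T_n$ are pairwise disjoint, so their union $T$ satisfies $T+\sum_n P_n\les T$.
As $T\subseteq X$, (c) applies.
\end{proof}

The next two lemmas use one observation. If $f$ is a partial function and $Z=\bigcup_{n\in\omega}f^n[U]$
is the forward orbit of a set $U$, then all preimages of points outside $Z$ lie outside $Z$.

\begin{lemma}\label{onesided}
If $A+C\les B+C$, then $A\les B+P$ for some set $P$ absorbed by~$C$.
\end{lemma}
\begin{proof}
Take $A,B,C$ pairwise disjoint, let $f$ be a partial surjection from $B\cup C$ onto $A\cup C$,
and put $Z=\bigcup_n f^n[B]$ and $P=A\setminus Z$.
Since $f$ is undefined on $A$, the orbit of a point of $B$ meets $A$ at most once.
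Following orbits therefore gives $A\cap Z\les B$, and so $A\les B+P$.
Every point of $P\cup(C\setminus Z)$ has a preimage, which lies outside $Z$ and hence in $C\setminus Z$.
Thus $C\setminus Z$ absorbs $P$, and so does $C$.
\end{proof}

\begin{corollary}\label{split}
If $B_1+B_2$ absorbs $P$, then $P=P_1\sqcup P_2$, where $B_j$ absorbs $P_j$ for $j=1,2$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{onesided} twice. Cancelling $B_2$ in $P+B_1+B_2\les B_1+B_2$ gives $P+B_1\les B_1+Q_2$,
and cancelling $B_1$ then gives $P\les Q_1+Q_2$, where $B_j$ absorbs $Q_j$. Now use (b) and~(c).
\end{proof}

\begin{lemma}[Approximate cancellation]\label{twosided}
If $A+C\eqs B+C$, then $A=A_0\sqcup P$ and $B=B_0\sqcup Q$, where $A_0\eqs B_0$ and $C$ absorbs $P$ and $Q$.
\end{lemma}
\begin{proof}
Lemma~\ref{onesided} gives sets $R,S$ absorbed by $C$ and partial surjections $f:A\cup R\to B$ and $g:B\cup S\to A$,
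where we take $A,B,R,S$ pairwise disjoint. Put $h=f\cup g$ and $Z=\bigcup_n h^n[R\cup S]$.
The map $\langle n,x\rangle\mapsto h^n(x)$ shows that $Z\les\omega\times(R\cup S)$,
so $C$ absorbs $Z$ by Lemma~\ref{countable}.
Every point of $B\setminus Z$ has an $f$-preimage, necessarily in $A\setminus Z$,
and every point of $A\setminus Z$ has a $g$-preimage, necessarily in $B\setminus Z$.
So we may take $A_0=A\setminus Z$ and $B_0=B\setminus Z$.
\end{proof}

We can now turn an equivalence $C\eqs A+B$ into an equality of sets.

\begin{lemma}\label{cover}
If $C\eqs A+B$, then there are a set $P$ absorbed by $C$ and sets $\tilde A\eqs A$ and $\tilde B\eqs B$ such that
$C\sqcup P=\tilde A\sqcup\tilde B$.
\end{lemma}
\begin{proof}
Take $A,B,C$ pairwise disjoint. By (a), $C=A'\sqcup B'$ with $A\les A'$ and $B\les B'$.
Both $A'+B$ and $A+B'$ lie between $A+B$ and $C$ in the preorder $\les$, so $A'+B\eqs A+B\eqs A+B'$.
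Cancelling $B$ in the first equivalence and $A$ in the second by Lemma~\ref{twosided}, we obtain
\begin{align*}
A&=A_0\sqcup A_1, & A'&=A_0'\sqcup A_1', & A_0'&\eqs A_0, & &B\text{ absorbs }A_1',\\
B&=B_0\sqcup B_1, & B'&=B_0'\sqcup B_1', & B_0'&\eqs B_0, & &A\text{ absorbs }B_1'.
\end{align*}
Put $\tilde A=A_0'\sqcup A_1\sqcup B_1'$, $\tilde B=B_0'\sqcup B_1\sqcup A_1'$ and $P=A_1\sqcup B_1$.
Then $\tilde A\eqs A+B_1'\eqs A$, and likewise $\tilde B\eqs B$.
Finally, $C\sqcup P=\tilde A\sqcup\tilde B\eqs A+B\eqs C$, so $C$ absorbs~$P$.
\end{proof}

\begin{lemma}[Finite refinement]\label{refinement}
If $A_1+A_2\eqs B_1+B_2$, then there are sets $C_{ij}$ with $A_i\eqs C_{i1}+C_{i2}$ and $B_j\eqs C_{1j}+C_{2j}$ for $i,j\in\{1,2\}$.
\end{lemma}
\begin{proof}
Take $B_1,B_2$ disjoint. By Lemma~\ref{cover} and Corollary~\ref{split},
\[
(B_1\sqcup P_1)\sqcup(B_2\sqcup P_2)=\tilde A_1\sqcup\tilde A_2,
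\]
where $\tilde A_i\eqs A_i$ and $B_j\sqcup P_j\eqs B_j$. Let $C_{ij}=\tilde A_i\cap(B_j\sqcup P_j)$.
\end{proof}

\begin{lemma}[Remainder]\label{remainder}
If $A_n\eqs A_{n+1}+B_n$ for every $n\in\omega$, then there is a set $C$ with
$A_m\eqs C+\sum_{n\geqslant m}B_n$ for every $m\in\omega$.
\end{lemma}
\begin{proof}
Starting from a copy $X_0$ of $A_0$, apply Lemma~\ref{cover} recursively to obtain
\[
X_n\sqcup P_n=X_{n+1}\sqcup Y_n,\qquad X_n\eqs A_n,\qquad Y_n\eqs B_n,
\]
where $A_n$ absorbs $P_n$. By tagging the new points at each stage, we make $X_0,P_0,P_1,\dots$ pairwise disjoint.
The sets $D_m=X_m\sqcup\bigsqcup_{n\geqslant m}P_n$ then satisfy $D_m=D_{m+1}\sqcup Y_m$.
Hence, with $C=\bigcap_m D_m$,
\[
D_m=C\sqcup\bigsqcup_{n\geqslant m}Y_n\eqs C+\sum_{n\geqslant m}B_n.
\]
For $n\geqslant m$ we have $A_m\eqs A_n+\sum_{m\leqslant k<n}B_k$, so $A_m$ absorbs $P_n$ by (c).
Therefore $D_m\eqs A_m$ by Lemma~\ref{countable}.
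\end{proof}

\begin{theorem}[Jin and Shen]\label{main1}
Under $\mathsf{AC}_\omega$, the surjective cardinals satisfy {\upshape I--V}, {\upshape VI'} and {\upshape VII};
that is, they form a surjective cardinal algebra.
\end{theorem}
\begin{proof}
By $\mathsf{AC}_\omega$, we can choose representatives for countably many surjective cardinals
and witnesses for countably many relations $\les$. So $\sum$ is well defined, and the evident bijections give I--V.
Lemmas~\ref{refinement} and~\ref{remainder} give VI' and~VII.
\end{proof}

The rest of this section is an application and is not needed for either theorem.
In~\cite[Corollary~2.12]{JS}, the cancellation law is obtained by asking the reader to make an algebraic proof explicit.
We write out such a proof, in the manner of Tarski~\cite{Tarski1949} and Wehrung~\cite{Wehrung1992}.
Let $X\preccurlyeq Y$ mean that $X+Z\eqs Y$ for some set $Z$, which counts as part of the witness.
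This relation is transitive and is preserved by sums. By Lemma~\ref{refinement},
if $X\preccurlyeq Y_1+Y_2$, then $X\eqs X_1+X_2$ with $X_i\preccurlyeq Y_i$.
The next lemma is a variant of a standard fact about refinement monoids.

\begin{lemma}\label{common}
If $k\in\omega$ and $X\preccurlyeq kY+P$, then some set $D$ satisfies $D\preccurlyeq X$, $D\preccurlyeq Y$ and $X\preccurlyeq kD+P$.
\end{lemma}
\begin{proof}
We use induction on $k$, taking $D=\varnothing$ for $k=0$. If $X\preccurlyeq(k+1)Y+P$,
write $X\eqs U+V$ with $U\preccurlyeq Y$ and $V\preccurlyeq kY+P$.
The induction hypothesis gives $E\preccurlyeq V$ and $E'$ with $Y\eqs E+E'$ and $V\preccurlyeq kE+P$.
Write $U\eqs U_1+U_2$ with $U_1\preccurlyeq E$ and $U_2\preccurlyeq E'$, and let $D=E+U_2$.
Then $D\preccurlyeq X$ and $D\preccurlyeq Y$. Since $U\preccurlyeq D$ and $E\preccurlyeq D$, also $X\preccurlyeq(k+1)D+P$.
\end{proof}

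\begin{corollary}[Truss]\label{cancellation}
In $\mathsf{ZF}$, if $0<m<\omega$ and $mA\eqs mB$, then $A\eqs B$.
\end{corollary}
\begin{proof}
Starting from $A_0=A$ and $B_0=B$, we recursively define sets with
\[
A_n\eqs A_{n+1}+D_n,\qquad B_n\eqs B_{n+1}+D_n,\qquad A_n\preccurlyeq mD_n+P_n,
\]
where $mB$ absorbs $P_n$. At stage $n$, the set $E=\sum_{k<n}D_k$ satisfies $mA_n+mE\eqs mB_n+mE\eqs mB$.
By Lemma~\ref{twosided}, $A_n\preccurlyeq mA_n\preccurlyeq mB_n+P_n$ for some $P_n$ absorbed by $mE$, and hence by $mB$.
Lemma~\ref{common} now supplies $D_n$, $A_{n+1}$ and~$B_{n+1}$.

Let $D=\sum_n D_n$. Lemma~\ref{remainder}, applied to both sequences, gives $D\preccurlyeq B$
and a set $C$ with $A\eqs C+D$ and $C\preccurlyeq A_n$ for all $n$. Summing over $n$ and using Lemma~\ref{countable}, we get
\[
\omega\times C\preccurlyeq mD+\sum_n P_n\preccurlyeq mB+\sum_n P_n\eqs mB.
\]
Since $\omega\times C$ absorbs $C$, so does $mB$. By Corollary~\ref{split}, $C$ is a union of $m$ disjoint sets absorbed by $B$,
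so $B$ absorbs $C$. Hence $A\eqs C+D\les C+B\les B$. By symmetry, $B\les A$.
\end{proof}

\section{Surjective cardinals may fail to satisfy refinement}\label{negative}

We begin with a consequence of VI, which extracts the arithmetic in \cite[Lemma~3.4]{JS}.

\begin{lemma}\label{obstruction}
Assume $\mathsf{AC}_\omega$ and that the surjective cardinals satisfy {\upshape VI}.
If $\lambda$ is a regular uncountable aleph and $\lambda\les X$, then $X$ absorbs $\lambda$.
\end{lemma}
\begin{proof}
Since $\omega\times X$ absorbs $X$, we have $(\omega\times X)+\lambda\eqs\sum_n X$.
By VI, there are sets $A_n,B_n$ with $X\eqs A_n+B_n$ and $\lambda\eqs\sum_n B_n$.
An image of $\lambda$ is well-orderable, so $\sum_n B_n$ has cardinality $\lambda$.
By regularity, so does some $B_n$. This $B_n$ absorbs $\lambda$, and hence so does $X$.
\end{proof}

Let $M$ be a countable transitive model of $\mathsf{ZFC}$ and $\kappa$ an infinite cardinal of $M$.
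In $M$, put $\lambda=\kappa^+$ and $I=\lambda\times\omega$, and let $\mathbb{P}$ be the set of finite partial functions
from $I\times\omega$ to $2$. An $M$-generic filter $G$ adds pairwise distinct Cohen reals $x_i\notin M$ ($i\in I$),
with canonical names $\dot x_i$. As $\mathbb{P}$ has the countable chain condition, it preserves cardinals and cofinalities.

Let $\mathcal{G}\in M$ be the group of permutations of $I$ that map each block $\{\alpha\}\times\omega$ onto itself.
It acts on conditions and names, with $\pi\dot x_i=\dot x_{\pi i}$, and this action preserves the forcing relation.
Say that $\gamma<\lambda$ \emph{supports} a name or a condition if the latter is fixed by
every $\pi\in\mathcal{G}$ that is the identity on $\gamma\times\omega$.
Let $\mathsf{HS}$ be the class of names that hereditarily have supports, and let $N=\{\sigma^G\mid\sigma\in\mathsf{HS}\}$.
The pointwise stabilizers of the sets $\gamma\times\omega$ form a chain of normal subgroups of $\mathcal{G}$,
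so $N$ is a symmetric extension: it is a transitive model of $\mathsf{ZF}$ with $M\subseteq N\subseteq M[G]$ (see \cite[Chap.~5]{Jech1973}).
In particular, $N$ has the same alephs as $M$, and $\lambda$ is regular in $N$.

The following argument is folklore; see Karagila \cite[Lemmas~3.2 and~3.3]{Karagila2019}.

\begin{lemma}\label{dc}
$N$ satisfies $\mathsf{DC}_\kappa$.
\end{lemma}
\begin{proof}
Let $\beta\leqslant\kappa$, and let $g:\beta\to N$ be a function in $M[G]$, with name $\dot g$.
Working in $M$, choose for each $\xi<\beta$ an antichain $W_\xi$ that is maximal among the conditions $p$
forcing $\dot g(\check\xi)=\sigma$ for some $\sigma\in\mathsf{HS}$, and choose such a name $\sigma_{\xi,p}$ for each $p\in W_\xi$.
Each $W_\xi$ is countable, so a single $\gamma<\lambda$ supports all these conditions and names.
The name which puts the pair $\langle\check\xi,\sigma_{\xi,p}\rangle$ in with condition $p$,
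for $\xi<\beta$ and $p\in W_\xi$, is therefore in $\mathsf{HS}$. Its value is $g$, because $G$ meets each $W_\xi$.
So $g\in N$.

Consequently, if $S,R\in N$ satisfy the hypothesis of $\mathsf{DC}_\kappa$ in $N$, they satisfy it in $M[G]$.
The axiom of choice in $M[G]$ gives the required $f:\kappa\to S$, and $f\in N$.
\end{proof}

\begin{lemma}\label{reals}
In $N$, the set $X=\{x_i\mid i\in I\}$ maps onto $\lambda$ but does not absorb $\lambda$.
\end{lemma}
\begin{proof}
The canonical names for $X$ and for the surjection $x_{\langle\alpha,n\rangle}\mapsto\alpha$ are fixed by $\mathcal{G}$
and belong to $\mathsf{HS}$. Suppose that $f\in N$ is a partial surjection from $X$ onto $X\sqcup\lambda$,
and let $\gamma$ support a name $\dot f\in\mathsf{HS}$ for $f$.

Fix $j\in I\setminus(\gamma\times\omega)$, and take $i$ with $f(x_i)=x_j$. We claim that $i=j$.
If not, take $p\in G$ forcing that $\dot f$ is a function and that $\dot f(\dot x_i)=\dot x_j$.
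Choose $k\neq i,j$ in the block of $j$ such that $p$ does not mention $k$, and let $\pi$ be the transposition of $j$ and $k$.
Then $\pi$ fixes $\dot f$ and $\dot x_i$, so $\pi p$ forces $\dot f(\dot x_i)=\dot x_k$.
But $p\cup\pi p$ is a condition, and it forces $\dot x_j=\dot x_k$, which is impossible.

Thus $f(x_j)=x_j$ for all $j\notin\gamma\times\omega$, and so $f$ maps $\{x_i\mid i\in\gamma\times\omega\}$ onto a superset of $\lambda$.
In $M[G]$ the former set has cardinality at most $\kappa$, a contradiction.
\end{proof}

\begin{theorem}[Jin and Shen]\label{main2}
For every aleph $\kappa$, the theory $\mathsf{ZF}+\mathsf{DC}_\kappa$, if $\mathsf{ZF}$ is consistent,
does not prove that the surjective cardinals form a cardinal algebra.
More precisely, for $M$ and $\kappa$ as above, $N$ is a model of $\mathsf{ZF}+\mathsf{DC}_\kappa$
with the same alephs as $M$ in which the surjective cardinals violate {\upshape VI}.
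\end{theorem}
\begin{proof}
Combine Lemmas~\ref{obstruction}, \ref{dc} and~\ref{reals}.
\end{proof}

\section{Concluding remarks}\label{remarks}

Both theorems come down to the behaviour of absorption. By Corollary~\ref{split}, a set absorbed by a finite sum
splits into pieces absorbed by the summands. In $N$, the set $\kappa^+$ is absorbed by $\sum_n X$,
but it has no such splitting into countably many pieces.
The resulting failure of VI involves only $\kappa^+$ and sets of reals, since $\omega\times X$ is in bijection with a set of reals.

Jin and Shen also ask for a combinatorial or game-theoretic proof of the cancellation law.
The proof of Corollary~\ref{cancellation} is explicit, but it is algebraic in nature,
and we do not regard it as an answer to that question.

\end{document}
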